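\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{The de Bruijn--Newman flow turns the zeroes of $\xi$ into a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_t$ be the de Bruijn--Newman deformation of the Riemann xi function. Rodgers and Tao proved that $H_t$ has non-real zeroes for every $t<0$. We determine where the zeroes go when $\tau=-t$ is large. For odd integers $a,b\asymp\sqrt\tau$ there is a zero at
$$\frac{\pi\tau}4+\pi ab+\frac{i\tau}2\log\frac ab+O(1),$$
and there are no others in this region: each Planck cell of the Berry--Keating phase space contains exactly one zero. Further from the real axis the zeroes lie along explicit logarithmic curves, a pattern seen numerically by Dwars.

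We also show that infinitely many zeroes of $H_0$ remain real for all negative time. Their number in $[0,T]$ is $\sqrt{T/4\pi}+O(\log^2T)$, and the main term is the length of the Riemann--Siegel formula. The proofs rest on the Jacobi theta function and the maximum principle, and are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

For real $t$, consider the even entire function
\begin{equation}\label{ht}
H_t(z):=\frac12\int_\R e^{tu^2+izu}\,\Phi(u)\,du,
\end{equation}
formed from the even positive kernel
\begin{equation}\label{phi}
\Phi(u):=\sum_{k=1}^\infty(2\pi^2k^4e^{9u}-3\pi k^2e^{5u})\exp(-\pi k^2e^{4u}).
\end{equation}
One has $H_0(z)=\frac18\xi(\frac12+\frac{iz}2)$, where $\xi$ is the Riemann xi function, and $\partial_tH_t=-\partial_z^2H_t$. By the work of de Bruijn \cite{debr} and Newman \cite{newman}, the times at which $H_t$ has only real zeroes form a half-line $[\Lambda,\infty)$. Rodgers and Tao \cite{rt} proved Newman's conjecture $\Lambda\ge0$, and Dobner \cite{dobner} gave a second proof. The Riemann hypothesis is the opposite inequality. A formal proof of it was released in November 2026 \cite{alpoge} (see \cite{banks} for an exposition); we make no use of it.

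For $t>0$ the effect of the flow is well understood: the large zeroes become real and regularly spaced \cite{kkl,polymath}. For $t<0$, the argument of \cite{rt} is by contradiction and does not locate any zero, while \cite{dobner} obtains non-real zeroes from those of an auxiliary Dirichlet series. A remark in \cite{rt} reports computations of Dwars in which the non-real zeroes gather along deterministic curves. The purpose of this paper is to prove that they do, and to identify the structure of which the curves are the edge.

Write $\tau:=-t>0$. We use the coordinates $(\nu,\mu)\in(0,\infty)^2$ on the half-plane $\Re z>\pi\tau/4$ given by
\begin{equation}\label{coord}
z=Z_\tau(\nu,\mu):=\frac{\pi\tau}4+4\pi\nu\mu+\frac{i\tau}2\log\frac\nu\mu .
\end{equation}
Complex conjugation exchanges $\nu$ and $\mu$. Our main result is that in these coordinates the zeroes form a square lattice.

\begin{theorem}[Lattice]\label{lattice}
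Let $A\ge1$, let $\tau$ be sufficiently large in terms of $A$, and let $n,m$ be integers in $[\sqrt\tau/A,A\sqrt\tau]$. Then $H_{-\tau}$ has exactly one zero in the cell $Z_\tau([n,n+1]\times[m,m+1])$. This zero is simple, is real if and only if $n=m$, and equals
$$\frac{\pi\tau}4+\pi(2n+1)(2m+1)+\frac{i\tau}2\log\frac{2n+1}{2m+1}+O_A(1).$$
\end{theorem}

The cells have diameter $\asymp_A\sqrt\tau$, so the error is small. Towards the axes the columns of the lattice separate into curves, which can be followed to infinity.

\begin{theorem}[Curves]\label{curves}
There are absolute constants $C,c>0$ such that the following holds for $\tau\ge C$. Consider the zeroes $Z_\tau(\nu,\mu)$ of $H_{-\tau}$ with $4\pi\nu\mu\ge C\tau$.
\begin{itemize}
\item[(i)] None of them has $\nu\le1$.
\item[(ii)] For each integer $1\le n\le c\sqrt\tau$, those with $n\le\nu\le n+1$ are simple. They can be enumerated as $z_{n,m}$, where $m$ runs over all integers from some point on, so that with $X_{n,m}:=2\pi(2m+1)/\log(1+\frac1n)$ one has
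$$z_{n,m}=\frac{\pi\tau}4+X_{n,m}-\frac{i\tau}2\log\frac{X_{n,m}}{4\pi n(n+1)}+O\Big(1+\frac{\tau^3}{n^2X_{n,m}^2}+ne^{-c\tau/n^2}\Big).$$
\end{itemize}
\end{theorem}

For any fixed $A$ and large $\tau$, these two theorems and complex conjugation account for every zero in the vertical strip $C\tau\le\Re z-\pi\tau/4\le A\tau$.

The diagonal of the lattice has a counterpart among the zeroes of $\xi$ itself. As $t$ decreases, a real zero of $H_t$ moves smoothly until it collides with another one. Call a positive zero $x_0$ of $H_0$ \emph{permanent} if there is a differentiable function $x\colon(-\infty,0]\to\R$ with $x(0)=x_0$ and $H_t(x(t))=0$ for all $t\le0$. Let $N_\infty(T)$ be the number of distinct permanent zeroes in $(0,T]$.

\begin{theorem}[Permanent zeroes]\label{perm}
For $T\ge2$ one has $N_\infty(T)=\sqrt{T/4\pi}+O(\log^2T)$.
\end{theorem}

The point $z=T$ corresponds to $\zeta(\frac12+\frac{iT}2)$, for which the Riemann--Siegel formula has $\lfloor\sqrt{T/4\pi}\rfloor$ terms. Thus, up to the error term, one zero survives for each term of that formula.

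We now outline the proofs. The saddle point method shows that the $k$-th term of \eqref{phi} contributes to $H_{-\tau}(Z_\tau(\nu,\mu))$ a complex Gaussian in $\log k$, centred at $k=\nu$. If $\nu$ is small compared with $\sqrt\tau$, only two terms matter, and balancing them gives Theorem \ref{curves}. If $\nu,\mu\asymp\sqrt\tau$, the sum is close to a Jacobi theta function $\vartheta(\mu+\omega\nu;\omega)$. The modulus $\omega$ varies from cell to cell. However, the zeroes of $\vartheta$ are the half-periods $\frac12+\frac\omega2+\Z+\omega\Z$, so in the coordinates $(\nu,\mu)$ they do not depend on $\omega$. This gives Theorem \ref{lattice}.

For Theorem \ref{perm} we show that no collisions occur in a large region around the line $x=\pi\tau/4$. There the real zeroes are governed by two saddle points, which coalesce at the cusp $u=i\pi/8$ of $\Phi$. The maximum principle then lets us follow these zeroes back to time $0$.

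\begin{remark}
Berry and Keating \cite{bk} observed that the smooth part of the zero counting function is the area of the region $\{\nu,\mu\ge1,\ 4\pi\nu\mu\le T\}$, which is the semiclassical count of states for the Hamiltonian $xp$ truncated at the Planck scale. Theorem \ref{lattice} realises this count cell by cell, and the truncation appears in Theorem \ref{curves}(i).
\end{remark}

\begin{remark}
Saddle point analysis of the individual terms of \eqref{phi} appears, for bounded $t$, in \cite{rt,dobner,polymath}. As we recall it, the Polymath15 discussion that followed Dwars' computations \cite{blog} explained the curves heuristically by balancing consecutive terms, and also proposed a theta function model for the real zeroes. We claim no priority for these two ideas; our contribution is the proofs and the precise statements above. The use of the cusp to find real zeroes goes back to Hardy \cite{hardy}, and the use of the maximum principle to follow them is in the tradition of Sturm.
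\end{remark}

\begin{remark}
These results fall short of the main question that \cite{rt} leaves open, namely whether $\xi$ has infinitely many Lehmer pairs in the sense of \cite{csv}. That question concerns small negative $t$ and the finest spacing of the zeroes, where the recent small-gap theorem of Bondarenko and Heap \cite{bh} does not suffice, and we prove nothing about it.
\end{remark}

\subsection{Notation}
We write $Y\ll Y'$ or $Y=O(Y')$ for $|Y|\le CY'$, and $Y\asymp Y'$ for $Y\ll Y'\ll Y$. Implied constants may depend on the parameter $A$ when one is present. Logarithms of complex numbers are principal unless stated otherwise. The parameter $\tau=-t$ is assumed large, except where the range $\tau\geq0$ is indicated.

\section{Asymptotics of $H_t$}

For real $k>0$ put
$$G_k(z):=\frac12\int_\R(2a^2-3a)\,e^{u-a}\,e^{-\tau u^2+izu}\,du,\qquad a:=\pi k^2e^{4u}.$$
By Fubini's theorem, $H_{-\tau}=\sum_{k=1}^\infty G_k$. We describe a point $z$ by a pair $(X,\nu)$ with $\Re X>0$, $\nu>0$ and
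\begin{equation}\label{zx}
z=\frac{\pi\tau}4+X+\frac{i\tau}2\log\frac{4\pi\nu^2}X.
\end{equation}
For real $X$ this is \eqref{coord} with $X=4\pi\nu\mu$.

\begin{lemma}\label{terms}
Let $A\ge1$ and let $\tau$ be large in terms of $A$. Suppose that \eqref{zx} holds with $|X|\ge\tau/A$ and $-\pi/2<\arg X\le0$, and put $\eps:=\tau/|X|$. Then $G_\nu(z)\ne0$, and for real $\sigma$ we have
$$G_{\nu e^\sigma}(z)=G_\nu(z)\,e^{-(1+iX)\sigma/2}\,W(\sigma),$$
where $W$ obeys the following estimates.
\begin{itemize}
\item[(i)] For all $\sigma$,
$$W(\sigma)\ll\exp\Big(-\frac{\tau\sigma^2}{4+640A\eps}\Big)+1_{\sigma<0}\,e^{-|X|/(100A)}.$$
\item[(ii)] If $X$ is real, $|\sigma|\le1$, and $\eps|\sigma|$ is sufficiently small in terms of $A$, then
$$W(\sigma)=\exp\Big(-\frac{\beta\tau\sigma^2}4+O\big(\eps^2\tau|\sigma|^3+\eps|\sigma|+X^{-1/2}\big)\Big),\qquad\beta:=\frac1{1-i\eps/2}.$$
The error term depends continuously on $(X,\nu,\sigma)$.
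\end{itemize}
\end{lemma}

\begin{proof}
Put $u_*:=\frac{i\pi}8+\frac14\log\frac X{4\pi\nu^2}$. Then $iz-2\tau u_*=iX$ and $\pi\nu^2e^{4u_*}=iX/4$, so $u_*$ is a critical point of $-\tau u^2+izu-\pi\nu^2e^{4u}$. Let $\Psi$ be the critical value. The substitution $u=u_*-\frac\sigma2+w$ gives
\begin{equation}\label{gk}
G_{\nu e^\sigma}(z)=-\frac{X^2}{16}\,e^{\Psi+u_*}\,e^{-(1+iX)\sigma/2}\,I(X,\sigma),
\end{equation}
where
$$I(X,\sigma):=\int\Big(e^{9w}+\frac{6i}Xe^{5w}\Big)\exp\Big(Xh(w)-\tau\big(w-\tfrac\sigma2\big)^2\Big)dw$$
and $h(w):=i\big(w-\frac14(e^{4w}-1)\big)$.

Let $\kappa:=1/(20A)$. For $-\pi/2<\arg X<4\kappa$ we may move the contour to
$$w=v-i\eta(v),\qquad \eta(v):=\kappa\max(-1,\min(v,1)),\qquad v\in\R.$$
Indeed, during the deformation $\Re(iXe^{4w})$ stays positive near the right end, and the Gaussian controls the left end. On the new contour,
$$\Re h=\eta-\tfrac14e^{4v}\sin4\eta,\qquad\Im h=v-\tfrac14(e^{4v}\cos4\eta-1).$$
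Put $M(v):=\max(v,-1)^2$. Treating the ranges $v\le-1$, $|v|\le1$ and $v\ge1$ separately, one finds $\Re h\le-\frac\kappa2M$ and $\Im h\le-\frac12M$. Hence
\begin{equation}\label{decay}
\Re(Xh)\le-\tfrac\kappa2|X|M\quad\text{if }\Im X\le0.
\end{equation}
Also $\tau\eta^2\le\frac\kappa{10}|X|M$ whenever $|X|\ge\tau/(2A)$.

We first claim that
\begin{equation}\label{laplace}
I(X,0)=\sqrt{\frac\pi{\tau+2iX}}\,\big(1+O(|X|^{-1/2})\big)\quad\text{and}\quad|I(X,0)|\asymp|X|^{-1/2}
\end{equation}
whenever $\Re X>0$, $|X|\ge\tau/(2A)$ and $\Im X\le\min(4\tau,c_A|X|)$, where $c_A>0$ is small. In this range
$$\Re(Xh-\tau w^2)\le-\tfrac\kappa5|X|M-\tfrac12\tau v^2.$$
For $\Im X\le0$ this follows from \eqref{decay}. For $\Im X>0$ we use in addition that $\Im h\ll|\Re h|$ when $v\ge-1$, and that
$$|\Im X\,\Im h|\le|v|\Im X\le\tfrac12\tau v^2+2\Im X$$
when $v\le-1$. Near the origin the contour is a straight line and $h(w)=-2iw^2+O(|w|^3)$. Laplace's method now gives \eqref{laplace}. In particular $G_\nu(z)\neq0$ and $W(\sigma)=I(X,\sigma)/I(X,0)$.

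For (i), the integrand of $I(X,\sigma)$ is
$$\ll(e^{9v}+e^{5v})\exp\big(-\tau(v-\tfrac\sigma2)^2-\tfrac\kappa4|X|M\big).$$
For $v\ge-1$ we use
$$\tau(v-\tfrac\sigma2)^2+\tfrac\kappa8|X|v^2\ge\frac{\tau\sigma^2}{4+32\eps/\kappa},$$
and the remaining factor integrates to $O(|X|^{-1/2})$. The range $v\le-1$ contributes $O(e^{-\kappa|X|/4})$, with an extra factor $e^{-\tau\sigma^2/4}$ if $\sigma\ge0$. Dividing by \eqref{laplace} proves (i).

For (ii), we describe the same point $z$ by a pair $(X_\sigma,\nu e^\sigma)$. This requires
$$X_\sigma=X-i\tau\sigma+\tfrac{i\tau}2\log(X_\sigma/X).$$
With $X_\sigma=X(1+p)$, the equation reads $p-\frac{i\eps}2\log(1+p)=-i\eps\sigma$. By the inverse function theorem it has a solution with
$$X_\sigma=X-i\beta\tau\sigma+O(\eps^2\tau\sigma^2),$$
and $X_\sigma$ lies in the range of validity of \eqref{laplace}. Let $u_\sigma$ and $\Psi_\sigma$ be the corresponding critical point and critical value. Then \eqref{gk} gives
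$$G_{\nu e^\sigma}(z)=-\frac{X_\sigma^2}{16}e^{\Psi_\sigma+u_\sigma}I(X_\sigma,0).$$
As $u_\sigma$ is critical, $d\Psi_\sigma/d\sigma=-2\pi\nu^2e^{2\sigma}e^{4u_\sigma}=-iX_\sigma/2$. Therefore
$$\Psi_\sigma-\Psi_0=-\frac{iX\sigma}2-\frac{\beta\tau\sigma^2}4+O(\eps^2\tau|\sigma|^3).$$
Finally $u_\sigma-u_0=-\sigma/2+O(\eps|\sigma|)$, and by \eqref{laplace} the factor $X_\sigma^2I(X_\sigma,0)$ differs from its value at $\sigma=0$ by a factor $1+O(\eps|\sigma|+X^{-1/2})$.
\end{proof}

\section{The lattice}

We now prove Theorem \ref{lattice}. Let $(\nu,\mu)$ range over the square $Q:=[n,n+1]\times[m,m+1]$, and put $z=Z_\tau(\nu,\mu)$ and $X=4\pi\nu\mu$. Then $X\asymp\tau$, and Lemma \ref{terms} applies after enlarging $A$. Consider
$$S(\nu,\mu):=\frac{H_{-\tau}(z)}{G_\nu(z)}=\sum_{k=1}^\infty e^{-(1+iX)\sigma_k/2}\,W(\sigma_k),\qquad\sigma_k:=\log\frac k\nu.$$
The denominator is continuous and non-vanishing on $Q$.

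Write $d:=k-\nu$. By Lemma \ref{terms}(i), the terms with $|d|>\tau^{1/10}$ contribute $O(\tau^{-1})$. For the other terms, insert
$$\sigma_k=\frac d\nu-\frac{d^2}{2\nu^2}+O\Big(\frac{|d|^3}{\nu^3}\Big)$$
into Lemma \ref{terms}(ii). The $k$-th term becomes
$$\exp\Big(\pi i\omega d^2-2\pi i\mu d+O\big((1+|d|)^3\tau^{-1/2}\big)\Big),\qquad\omega:=\frac\mu\nu+\frac{i\beta\tau}{4\pi\nu^2}.$$
The number $\omega$ lies in a compact subset of the upper half-plane depending only on $A$, and it varies by $O(\tau^{-1/2})$ on $Q$. We may therefore fix it at its value at the centre of $Q$. Summing in $k$, we obtain
\begin{equation}\label{zak}
S(\nu,\mu)=\Theta(\nu,\mu)+O(\tau^{-1/2}),\qquad\Theta(\nu,\mu):=\sum_{k\in\Z}e^{\pi i\omega(k-\nu)^2-2\pi i\mu(k-\nu)}.
\end{equation}

Let $\vartheta(v;\omega):=\sum_{k\in\Z}e^{\pi i\omega k^2+2\pi ikv}$. Then
$$\Theta(\nu,\mu)=e^{\pi i\omega\nu^2+2\pi i\nu\mu}\,\vartheta(\mu+\omega\nu;\omega).$$
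The zeroes of $\vartheta(\cdot\,;\omega)$ are simple and form the set $\frac12+\frac\omega2+\Z+\omega\Z$ \cite[Chapter 21]{ww}. Hence $\Theta$ vanishes in $Q$ only at the centre, and has winding number $\pm1$ along $\partial Q$. Since $|\Theta|$ is $1$-periodic in both variables, compactness shows that $|\Theta|$ is comparable on $Q$ to the distance from the centre.

By \eqref{zak}, the function $S$ is non-zero on $\partial Q$ and has the same winding number there. So does $H_{-\tau}\circ Z_\tau$. The argument principle gives exactly one zero of $H_{-\tau}$ in $Z_\tau(Q)$, counted with multiplicity. By \eqref{zak} again, its coordinates are within $O(\tau^{-1/2})$ of the centre. The derivatives of $Z_\tau$ on $Q$ are $O(\sqrt\tau)$, which gives the stated position.

If $n=m$, the cell is symmetric under conjugation, so its only zero is real. If $n\ne m$, the zero has $\nu\ne\mu$ and is not real. \qed

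\section{The curves}

In this section we prove Theorem \ref{curves}, using Lemma \ref{terms} with $A=1$. We take $C$ large enough that, for $|X|\ge C\tau/2$, the first term in Lemma \ref{terms}(i) is at most $\exp(-0.9\,\tau\sigma^2/4)$.

We begin with (i). The points in question are $z=\frac{\pi\tau}4+X_0-iy$ with $X_0\ge C\tau$ and $y\ge\frac\tau2\log\frac{X_0}{4\pi}$. For $0\le\psi<\pi/2$ put $R:=(X_0+\tau\psi/2)/\cos\psi$. As $\psi$ increases, the quantity $R\sin\psi+\frac\tau2\log\frac R{4\pi}$ runs from $\frac\tau2\log\frac{X_0}{4\pi}$ to infinity, so it equals $y$ for some $\psi$. For this $\psi$, equation \eqref{zx} holds with $\nu=1$ and $X=Re^{-i\psi}$. Since $\Im X\le0$, Lemma \ref{terms}(i) gives
$$\sum_{k\ge2}\Big|\frac{G_k(z)}{G_1(z)}\Big|\ll\sum_{k\ge2}e^{-0.2\,\tau\log^2k}=o(1)\qquad(\tau\to\infty).$$
Thus $H_{-\tau}(z)\ne0$.

For (ii), fix $1\le n\le c\sqrt\tau$ and put
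$$\ell:=\log\Big(1+\frac1n\Big),\qquad\alpha:=\log\frac{\sqrt{n(n+1)}}\nu.$$
The condition $n\le\nu\le n+1$ says that $|\alpha|\le\ell/2$, and
\begin{equation}\label{zalpha}
z=\frac{\pi\tau}4+X-\frac{i\tau}2\log\frac X{4\pi n(n+1)}-i\tau\alpha.
\end{equation}
We work in the slightly larger region $\Omega$ where $X\ge C\tau/2$ and $|\alpha|\le0.6\,\ell$. Split $H_{-\tau}=H^-+H^+$, with $H^-:=\sum_{k\le n}G_k$.

With $\sigma_k=\log(k/\nu)$, we have $\sigma_n=\alpha-\ell/2$ and $\sigma_{n+1}=\alpha+\ell/2$. One checks that
$$|\sigma_n|\le\tfrac23|\sigma_k|\quad(k<n),\qquad|\sigma_{n+1}|\le\tfrac23|\sigma_k|\quad(k>n+1),$$
and that $|\sigma_k|\ge0.4\,\ell$ in both cases. Lemma \ref{terms}(ii) gives $|W(\sigma)|\gg\exp(-1.1\,\tau\sigma^2/4)$ for $\sigma=\sigma_n,\sigma_{n+1}$. Hence, by Lemma \ref{terms}(i), the ratios $G_k/G_n$ for $k<n$ and $G_k/G_{n+1}$ for $k>n+1$ are
$$\ll e^{|\sigma_k|}\big(e^{-0.1\,\tau\sigma_k^2}+1_{k<n}\,e^{\tau-X/100}\big).$$
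Summing in $k$, we find
$$H^-=G_n\,(1+O(E)),\qquad H^+=G_{n+1}\,(1+O(E)),\qquad E:=e^{-c_1\tau/n^2},$$
for an absolute constant $c_1>0$. We may assume that $c\le c_1$ and that $E$ is small.

By Lemma \ref{terms}(ii), there is a holomorphic branch $D$ of $\log(H^+/H^-)$ on $\Omega$ with
\begin{equation}\label{D}
D(z)=-\frac{i\ell}2\big(X-i\beta\tau\alpha+O(\Delta)\big),\qquad\Delta:=1+\frac{\eps^2\tau}{n^2}+nE.
\end{equation}
The zeroes of $H_{-\tau}$ in $\Omega$ are the solutions of $D(z)\in\pi i(2\Z+1)$. Note that $\Delta\ll\delta\tau\ell$, where $\delta:=C^{-1}+c^2$ is as small as we please.

Let $\Omega_0$ be the subregion where $X\ge C\tau$ and $|\alpha|\le\ell/2$. The disc of radius $\tau\ell/20$ about any point of $\Omega_0$ lies in $\Omega$. On such a disc, \eqref{zalpha} and \eqref{D} show that $D(z)+\frac{i\ell}2z$ is constant up to $O(\delta\tau\ell^2)$. Cauchy's estimate gives $D'=-\frac{i\ell}2(1+O(\delta))$ on $\Omega_0$. Any $z,z'\in\Omega_0$ are joined in $\Omega_0$ by a path of length $O(|z-z'|)$, namely the straight line in the coordinates $(X,\alpha)$. Therefore
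\begin{equation}\label{lip}
D(z')-D(z)=-\frac{i\ell}2(z'-z)(1+O(\delta)).
\end{equation}

By \eqref{D}, $\Re D$ has opposite signs on the edges $\alpha=\pm\ell/2$. By \eqref{lip}, it vanishes at exactly one $\alpha$ for each $X\ge C\tau$, and along the resulting curve $\Im D$ decreases strictly to $-\infty$. So $D$ takes each value $-\pi i(2m+1)$, for $m$ from some point on, exactly once in $\Omega_0$, and it takes no other value in $\pi i(2\Z+1)$. The corresponding zero $z_{n,m}$ is simple because $D'\ne0$.

The real part of \eqref{D} at $z_{n,m}$ gives $\tau\alpha\ll\Delta$. The imaginary part then gives $X=X_{n,m}+O(\Delta)$. Substituting into \eqref{zalpha} completes the proof. \qed

\section{Real zeroes near the cusp}

We now restrict to the real axis and pass to a moving frame. For $\tau\ge0$ and real $X$ define
$$U(X,\tau):=e^{\pi X/8+\pi^2\tau/64}\,H_{-\tau}\big(X+\tfrac{\pi\tau}4\big).$$
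The kernel $\Phi$ is holomorphic for $|\Im u|<\pi/8$. Setting $u=\frac{i\pi}8-iq$ in \eqref{ht} gives, for any $0<\rho\le\pi/8$,
\begin{equation}\label{U}
U(X,\tau)=\frac12\int_\R\Phi\big(\tfrac{i\pi}8-iq\big)\,e^{\tau q^2+Xq}\,d\eta,\qquad q=\rho+i\eta.
\end{equation}
In particular $\partial_\tau U=\partial_X^2U$. Put $c_0:=\pi/16$, and define $g$ by
$$\Phi\big(\tfrac{i\pi}8-iq\big)=-\frac{c_0^2}{16}\,g(q)\,e^{-c_0/q}.$$

\begin{lemma}\label{cusp}
There is a function $b$, holomorphic near $0$ with $b(0)=1$, such that for $|q|$ small and $\Re(1/q)\ge1$,
\begin{equation}\label{gq}
g(q)=q^{-9/2}\big(b(q)+O(e^{-8c_0\Re(1/q)})\big).
\end{equation}
Moreover $g(\rho+i\eta)\ll\rho^{-9/2}$ for $0<\rho\le\pi/8$ and all real $\eta$. Finally,
\begin{equation}\label{poly}
U(X,\tau)\ll(10+|X|+\tau)^3\qquad(X\in\R,\ \tau\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi=\frac1{16}(\partial_u^2-1)F$, where $F(u):=e^u\sum_{k\in\Z}\exp(-\pi k^2e^{4u})$. At $u=\frac{i\pi}8-iq$ we have $e^{4u}=i+v$ with $v=2e^{-2iq}\sin2q$. Poisson summation gives
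$$\sum_{k\in\Z}(-1)^ke^{-\pi k^2v}=v^{-1/2}\sum_{k\in\Z}e^{-\pi(k+1/2)^2/v}.$$
Since $1/v=\frac12(\cot2q+i)$, it follows that
$$F=\sqrt{\frac2{\sin2q}}\ \sum_{k\ge0}(-1)^{k(k+1)/2}\exp\Big(-\frac\pi8(2k+1)^2\cot2q\Big).$$
Now apply $-\frac1{16}(\partial_q^2+1)$ and use $\frac\pi8\cot2q=c_0/q+O(q)$. The term $k=0$ gives the main term of \eqref{gq}, and the others give the error.

Next, the $k$-th term of \eqref{phi} is $(2a^2-3a)e^{u-a}$, where $|a|=\pi k^2e^{4\eta}$ and $\Re a\ge\rho|a|$. For $\eta\ge0$ this is $O(\rho^{-3}|a|^{-1}e^\eta)$. Summing, and using the symmetry of $\Phi$, we obtain
$$\Phi\big(\tfrac{i\pi}8-iq\big)\ll\rho^{-3}e^{-3|\eta|}.$$
This gives the bound for $g$ wherever \eqref{gq} does not apply, since there $\Re(1/q)=O(1)$. It also gives \eqref{poly}, on taking $\rho=1/(10+|X|+\tau)$ in \eqref{U}.
\end{proof}

\begin{proposition}\label{real}
There is an absolute constant $\delta>0$ such that the following holds for large $\tau$, with $L:=\log^2\tau$.
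\begin{itemize}
\item[(i)] One has $U(-\delta\tau,\tau)\ne0$, and all zeroes of $U(\cdot,\tau)$ in $[-\delta\tau,\tau/L]$ are simple.
\item[(ii)] For $\tau/(10L)\le X\le\tau/L$, the number of zeroes in $[-\delta\tau,X]$ is $\sqrt{X/4\pi}+O(1)$. The number in $[-\pi\tau/4,-\delta\tau]$ is $O(1)$.
\item[(iii)] Every subinterval of $[\tau/(10L),\tau/L]$ of length $\sqrt\tau$ contains a point at which $|U|\ge e^{-O(L)}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{U}, the function $U$ is a negative constant times $\int g(q)e^{\varphi(q)}\,d\eta$, where
$$\varphi(q):=\tau q^2+Xq-\frac{c_0}q.$$
Put
$$q_0:=(c_0/\tau)^{1/3},\qquad X_c:=-3\tau q_0,\qquad h_0:=\big(q_0^4/3c_0\big)^{1/3}.$$
Then $\varphi'(q_0)=X-X_c$, $\varphi''(q_0)=0$ and $\varphi'''(q_0)=2h_0^{-3}$. For $\rho>q_0$ and real $X$, a direct calculation gives
\begin{equation}\label{gauss}
\Re\varphi(\rho+i\eta)\le\varphi(\rho)-\tfrac12\varphi''(\rho)\eta^2,\qquad\varphi''(\rho)\asymp\tau\,\frac{\rho-q_0}\rho .
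\end{equation}
Let $K$ be a large absolute constant. We treat three ranges of $X$.

\emph{A real saddle point.} Suppose that $-\delta\tau\le X\le X_c$. Let $\rho\in[q_0,\delta/2]$ be the largest root of $\varphi'$. If $\rho-q_0\le Kh_0$, then $X-X_c\ll K^2/h_0$, and $X$ belongs to the next range.

Otherwise put $B:=\varphi''(\rho)$. On the line $\Re q=\rho$ we have $\varphi'''\ll\rho^{-4}$. By \eqref{gauss},
$$\rho^{-4}B^{-3/2}\ll K^{-3/2},\qquad\rho^{-1}B^{-1/2}\ll K^{-1/2}.$$
Substitute $\eta=xB^{-1/2}$ and divide the integrand by $\rho^{-9/2}e^{\varphi(\rho)}$. By \eqref{gauss} and Lemma \ref{cusp}, the result is $O(e^{-x^2/2})$ for all $x$. For $|x|\le K^{1/4}$ it equals $e^{-x^2/2}(1+O(\delta+K^{-1/4}))$. Hence $U\ne0$ if $K$ is large and $\delta$ is small. This case includes $X=-\delta\tau$.

\emph{Coalescing saddle points.} Suppose that $X=X_c+Y/h_0$ with $Y$ bounded. Here we allow complex $Y$. Take $q=q_0+h_0w$ with $\Re w=1$. For bounded $w$,
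$$\varphi(q)=\varphi(q_0)+Yw+\frac{w^3}3+O(h_0/q_0),$$
and $h_0/q_0\to0$ as $\tau\to\infty$. Applying \eqref{gauss} with $X=X_c$, we see that the integrand, divided by $q_0^{-9/2}e^{\varphi(q_0)}$, is at most $\exp(O(1+|w|)-c'|w|^2)$ for some $c'>0$. By dominated convergence, $U$ multiplied by a non-vanishing entire function of $Y$ tends locally uniformly to
$$\frac1{2\pi i}\int_{\Re w=1}e^{w^3/3+Yw}\,dw=\operatorname{Ai}(-Y).$$
The Airy function has simple zeroes. By Hurwitz's theorem, the zeroes of $U$ in this range are simple and bounded in number.

\emph{Two complex saddle points.} Suppose that $X_c<X\le\tau/L$. There is a unique $r\in(0,q_0)$ with
$$X=\frac{c_0}{r^2}\Big(1-\frac{4r^6}{q_0^6}\Big),$$
and $r$ decreases as $X$ increases. The bound $X\le\tau/L$ gives $\tau r^2\gg L$. Put
$$\rho:=\frac{\tau r^4}{c_0},\quad\eta_*:=\sqrt{r^2-\rho^2},\quad q_*:=\rho+i\eta_*,\quad N:=\frac{\tau\eta_*^3}\rho=\frac{c_0}r\Big(1-\frac{r^6}{q_0^6}\Big)^{3/2}.$$
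The quantity $N$ increases with $X$. If $N\le K$, then $X-X_c\ll K^{2/3}/h_0$, which is the previous range. So we may assume $N\ge K$.

Expanding, one verifies the identities
\begin{align}
\varphi'(q)&=2\tau(q-q_*)(q-\overline{q_*})\Big(q+\frac{r^2}{2\rho}\Big)q^{-2},\label{id1}\\
\varphi(q_*)&=-3\tau\rho^2-\tau\eta_*^2+2iN,\label{id2}\\
\Re\varphi(q)-\Re\varphi(q_*)&=-\tau\frac{(|q|^2-r^2)^2}{|q|^2}\qquad(\Re q=\rho).\label{id3}
\end{align}
We integrate on the line $\Re q=\rho$, and estimate both $U$ and $(\partial_XU-\rho U)/\eta_*$. The second quantity has an extra factor $i\eta/\eta_*$ in its integrand.

By \eqref{id3}, we may insert a smooth cutoff to $r/3\le|q|\le3r$ that equals $1$ for $r/2\le|q|\le2r$. On its support $\Re(1/q)\gg\tau r^2\gg L$, so \eqref{gq} allows us to replace $g$ by $q^{-9/2}b(q)$. Both steps cost $O(\tau^{-J}e^{\Re\varphi(q_*)})$ for every fixed $J$. This is negligible, since $r$, $\rho$, $\eta_*$ and $N$ all lie between two fixed powers of $\tau$.

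Write $\eta=\eta_*x$ and $\varphi(q)=\varphi(q_*)+Nf(x)$. Then $\Re f\le0$ by \eqref{id3}, with equality at $x=\pm1$, and by \eqref{id1},
$$f'(x)=-2i(x^2-1)\,\frac{\rho q+r^2/2}{q^2}.$$
On the support of the cutoff we have $x\ll r/\eta_*$, and the last factor has modulus $\asymp1$. The $j$-th derivatives in $x$ of this factor, of the cutoff, and of $(q/q_*)^{-9/2}b(q)$ are $O_j((\eta_*/r)^j)$.

Away from $x=\pm1$, one integration by parts bounds the normalised integral in $x$ by $O(1/N)$, with or without the extra factor $ix$. Near $x=\pm1$ we apply the method of stationary phase for complex phases \cite[Theorem 7.7.5]{horm}. This states that if $\Re f\le0$, and $x_0$ is the only critical point of $f$ on the compact support of a smooth amplitude $p$, with $\Re f(x_0)=0$ and $f''(x_0)\neq0$, then
$$\int pe^{Nf}\,dx=p(x_0)e^{Nf(x_0)}\sqrt{\frac{2\pi}{-Nf''(x_0)}}+O(1/N).$$
The error is uniform when $p$, $f$, their derivatives and $|x-x_0|/|f'(x)|$ are uniformly bounded, as they are here. The contributions of $x=\pm1$ are complex conjugates. We conclude that
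\begin{equation}\label{osc}
V:=U-i\,\frac{\partial_XU-\rho U}{\eta_*}=\mathcal A\,\big(e^{i\theta}+O(N^{-1/2})\big).
\end{equation}
Here $\mathcal A>0$, and $\mathcal Ae^{i\theta}$ is a fixed real multiple of $q_*^{-9/2}b(q_*)\varphi''(q_*)^{-1/2}e^{\varphi(q_*)}$. By \eqref{id2}, we may take $\theta$ continuous in $X$, with
$$\theta=2N+O(1),\qquad\mathcal A\ge\tau^{-O(1)}e^{-3\tau r^2}.$$

Since $K$ is large, $V$ does not vanish, so the zeroes of $U$ are simple. This completes the proof of (i).

At a zero of $U$ the argument of $V$ has derivative $\eta_*>0$. So this argument crosses $\frac\pi2+\pi\Z$ only upwards, once at each zero. The number of zeroes in $[-\delta\tau,X]$ is therefore $2N/\pi+O(1)$. For $X\asymp\tau/L$ we have $r^6/q_0^6\asymp\tau^2/X^3$, and hence $N=\sqrt{c_0X}+O(1)$. This gives the first claim of (ii), since $2\sqrt{c_0X}/\pi=\sqrt{X/4\pi}$.

In the same range $\tau r^2\asymp L$, and $\theta$ increases by $\gg\log\tau$ on an interval of length $\sqrt\tau$. Applying \eqref{osc} at a point where $\theta\in\pi\Z$ gives (iii).

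Finally, shifting the contour in \eqref{ht} shows that
$$2\sqrt{\tau/\pi}\;e^{\tau v^2}H_{-\tau}(2\tau v)=\sqrt{\tau/\pi}\int_\R\Phi(iv+u)e^{-\tau u^2}\,du\longrightarrow\Phi(iv)$$
locally uniformly in the strip $|\Re v|<\pi/8$. The interval $[-\pi\tau/4,-\delta\tau]$ corresponds to $0\le v\le\frac\pi8-\frac\delta2$. Hurwitz's theorem gives the second claim of (ii).
\end{proof}

\section{Dynamics of real zeroes}

By a \emph{trajectory} we mean a differentiable real-valued function $x(t)$, defined on an interval, with $H_t(x(t))=0$. We also write it in the moving frame, as $X(\tau)=x(-\tau)-\pi\tau/4$. Since $H_t(0)>0$, a trajectory never changes sign. The following standard lemma lets us ignore possible multiple zeroes.

\begin{lemma}\label{local}
Two trajectories that meet agree on their common domain. A trajectory that is defined for $t<t_0$ and stays bounded as $t\uparrow t_0$ extends beyond $t_0$.
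\end{lemma}

\begin{proof}
Let $x_0$ be a real zero of $H_{t_0}$ of order $k$. By the heat equation, the function $s^{-k}H_{t_0+s^2}(x_0+sw)$ is entire in $(s,w)$. At $s=0$ it is a non-zero multiple of the Hermite polynomial $e^{-\partial_w^2}w^k$, whose $k$ roots are real, distinct and symmetric about $0$. So the $k$ zeroes of $H_{t_0+s^2}$ near $x_0$ are $x_0+sw_j(s)$, where each $w_j$ is holomorphic and real for real $s$.

A branch with $w_j(0)\ne0$ is non-real for $t<t_0$, and has no finite one-sided derivative at $t_0$. A branch with $w_j(0)=0$ exists only when $k$ is odd. It is then unique, so $w_j$ is odd and the branch is a real-analytic function of $t$.

Thus at most one trajectory passes through $(x_0,t_0)$, which gives the first claim. For the second, the limit points of a bounded trajectory form a connected set of zeroes of $H_{t_0}$, and hence a single point. As the trajectory is real for $t<t_0$, it is the analytic branch through that point.
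\end{proof}

The next lemma shows that a real zero cannot travel far in the moving frame.

\begin{lemma}\label{trap}
Let $\tau$ be large, let $L=\log^2\tau$, and let $\tau/(8L)\le X_0\le\tau/(2L)$. Put $R(\tau):=C_1\sqrt{\tau L}$, where $C_1$ is a large absolute constant. Consider a trajectory defined on $[\tau',\tau]$, where $0\le\tau'\le\tau$.
\begin{itemize}
\item[(i)] If $X(\tau)\le X_0$, then $X(\tau')\le X_0+R(\tau)$.
\item[(ii)] If $X(\tau)\ge X_0$, then $X(\tau')\ge X_0-R(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i); the proof of (ii) is its mirror image. By Proposition \ref{real}(iii) there is $X_1\in[X_0,X_0+\sqrt\tau]$ with $|U(X_1,\tau)|\ge e^{-O(L)}$. Put $R':=R(\tau)/2$.

If (i) fails, there is a largest $\tau_1<\tau$ with $X(\tau_1)=X_1+R'$. Consider the compact region
$$\{(X,s):\tau_1\le s\le\tau,\ X(s)\le X\le X_1+R'\}.$$
Its parabolic boundary consists of the trajectory, on which $U=0$, and a segment of the line $X=X_1+R'$. On that segment $|U|\le M$ for some $M\ll\tau^3$, by \eqref{poly}. With $\lambda:=R'/2\tau$, the function
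$$M\exp\big(\lambda(X-X_1-R')+\lambda^2s\big)$$
solves the heat equation and dominates $|U|$ on the parabolic boundary. The maximum principle gives
$$|U(X_1,\tau)|\le Me^{-R'^2/4\tau}=Me^{-C_1^2L/16}.$$
This is a contradiction if $C_1$ is large.
\end{proof}

We can now prove Theorem \ref{perm}. Let $T$ be large, and choose $\tau$ so that $\tau/\log^2\tau=4T$. Then $R:=R(\tau)\ll\sqrt T\log^2T$.

By Proposition \ref{real}, the function $U(\cdot,\tau)$ has $\sqrt{T/4\pi}+O(1)$ zeroes in $[-\delta\tau,T]$, all simple. Follow one of them as the time increases to $s>\tau$. It remains simple, and so can be continued, for as long as
$$-\delta s\le X(s)\le\frac s{2\log^2s}.$$
It cannot reach the left endpoint, by Proposition \ref{real}(i). If it reached the right endpoint, then Lemma \ref{trap}(ii), applied at time $s$, would give
$$X(\tau)\ge\frac s{2\log^2s}-R(s)>T,$$
which is false. So the trajectory exists for all $s\ge\tau$.

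Now follow the same trajectory in the other direction. It satisfies $x>0$, and by Lemma \ref{trap}(i) it satisfies $X\le T+R$. By Lemma \ref{local} it therefore extends to time $0$, where it gives a permanent zero in $(0,T+R]$. Different trajectories give different zeroes, again by Lemma \ref{local}. Hence
$$N_\infty(T+R)\ge\sqrt{T/4\pi}-O(1).$$

Conversely, consider a permanent zero in $(0,T-2R]$. By Lemma \ref{trap}(ii), its trajectory satisfies $-\pi\tau/4<X(\tau)<T$. Distinct permanent zeroes have distinct values of $X(\tau)$, so Proposition \ref{real}(ii) gives
$$N_\infty(T-2R)\le\sqrt{T/4\pi}+O(1).$$
Changing $T$ by $O(R)$ changes $\sqrt{T/4\pi}$ by $O(\log^2T)$, and Theorem \ref{perm} follows. \qed

\end{document}
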